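# Joint Sampling, Scheduling, and Estimation of Gauss–Markov Sources: When Silence Is Informative

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the remote estimation of Gauss–Markov sources when the transmitter sees the signals before deciding what to send. For one scalar source, a separation principle is known: the monitor can ignore what silence reveals and run the linear predictor. We determine whether this principle extends to vector sources and to several sources.

Our main result is that it fails for vector sources. We construct a stable, time-invariant source in dimension five for which the linear predictor and all symmetric samplers are strictly suboptimal in long-run average cost. For scalar sources that share a channel and have separate monitors, the principle holds with two sources and fails with three. With a common monitor, it fails with two. Finally, for $m$ random walks with separate monitors, Maximum Error First (MEF) scheduling with linear prediction is asymptotically optimal, at cost $(1+o(1))m^2/6$. A common monitor can achieve $(1+o(1))m^2/(2\ln m)$.

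## 1 Introduction

Status updates are often sent so that a monitor can track a signal. If the transmitter ignores the signal values, the error in tracking a Gauss–Markov source is a function of the age of information. Bedewy, Sun, Kompella, and Shroff [1] solved the multi-source age problem by a separation principle. A coupling of sorted age vectors, adapted from [2], fixes the scheduler. A parametric mapping then turns the sampling problem into a dynamic programming (DP) problem.

A transmitter that looks at the signals can do better [3–6]. Its decisions then carry information, however, and the estimator becomes a third design variable. Hajek, Mitzel, and Yang [7] and Lipsa and Martins [8] used rearrangement inequalities to remove this difficulty. For one scalar Gaussian source, the linear predictor and a symmetric threshold sampler are jointly optimal. The method also covers vector sources with rotational symmetry [7, 9]. The conclusion can fail for bimodal noise [10].

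General Gaussian vector sources lie outside these arguments. Person-by-person optimal policies were studied in [11]. For a related control problem with a one-step delay, [12] states that a symmetric trigger and a linear estimator are globally optimal in every dimension.

A second line of work concerns several sources on one channel. The MEF rule appears in [13], and index policies were developed in [14]. For separate monitors, joint optimality was proved in [15] when the sources are independent over time. For two Gaussian variables and a common monitor, [16] proved that sending the one of larger magnitude is person-by-person optimal, leaving global optimality open.

These works lead to one question: *beyond a single scalar source, can the estimator still be fixed to the linear predictor without loss?* Our contributions are as follows.

- For a vector source the answer is no, even with stable time-invariant dynamics, nonsingular Gaussian noise, and a constant transmission price (Theorem 2). The estimation counterpart of the statement in [12] is therefore false.
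- For scalar sources with separate monitors, the answer is yes for two sources (Theorem 1) and no for three (Theorem 3). Hence the structure found in [15] does not extend to Markov sources in general.
- For a common monitor the answer is no, and the policy of [16] is not globally optimal (Theorem 4).
- For many random walks, the relative loss of the linear predictor vanishes with separate monitors and is unbounded with a common monitor (Theorem 5).

We follow the method of [1]. Proposition 1 transfers its sorted-vector coupling from ages to errors, and Lemma 1 is its parametric mapping, which goes back to Dinkelbach [17]. The new ingredient is geometric. In the vector case, the set of errors for which the sampler stays silent can be nonconvex, and a biased estimator can exploit this.

## 2 Model and Formulation

### 2.1 Notations

We write $x^+=\max(x,0)$ and $|x|$ for the Euclidean norm. The $i$-th largest absolute entry of a vector $x$ is $|x|_{[i]}$. The letter $N$ denotes a standard normal variable, $\varphi$ its density, and $\varphi_\delta$ the density of $\delta N$. Conditional expectation given the source variables up to time $t$ is $\mathbb E_t$.

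### 2.2 System Model

There are $m$ independent sources, which evolve as
$$X^l_t=A_lX^l_{t-1}+W^l_t,\qquad t\ge1 .$$
The initial state and the noises are independent zero-mean Gaussian vectors. The noise law does not depend on $t$.

In slot $t$ the transmitter chooses $u_t$. If $u_t=l\ge1$, the packet $(t,l,X^l_t)$ is delivered in that slot. We consider two settings.

- **Sampling:** $m=1$, $u_t\in\{0,1\}$, and each packet costs $\lambda>0$.
- **Scheduling:** $m\ge2$, $u_t\in\{1,\dots,m\}$, and $\lambda=0$.

### 2.3 Decision Policies

A policy is a pair $(\pi,g)$. The sampler or scheduler $\pi$ chooses $u_t$ from the current and past states, its past decisions, and private randomness. The estimator $g$ produces estimates $\hat X^l_t$. With *separate monitors*, $\hat X^l_t$ is a function of $t$ and the packets of source $l$ delivered so far. With a *common monitor*, it may depend on all delivered packets.

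The *linear predictor* $g_{\rm lin}$ outputs $L^l_t$. Here $L^l_{-1}=0$, and $L^l_t=X^l_t$ if $u_t=l$, while $L^l_t=A_lL^l_{t-1}$ otherwise. Its errors before and after the decision are
$$e^l_t=X^l_t-A_lL^l_{t-1},\qquad z^l_t=X^l_t-L^l_t .$$

### 2.4 Optimization Problem

The finite-horizon and average costs are
$$J_T(\pi,g)=\mathbb E\sum_{t=0}^{T-1}\Big(\sum_{l}|X^l_t-\hat X^l_t|^2+\lambda\mathbf 1\{u_t\ne0\}\Big),\qquad \bar J=\limsup_{T\to\infty}\frac{J_T}{T}.$$
We say that *separation holds* for a cost if its infimum over all policies equals its infimum over policies with $g=g_{\rm lin}$.

## 3 Optimal Decision Policy

We first treat scalar sources by coupling. We then treat a vector source by DP.

### 3.1 Optimal Scheduler for the Linear Predictor

**Definition 1** ([13])**.** The MEF scheduler serves a source with the largest $|e^l_t|$.

**Proposition 1.** *Let the sources be scalar and identically distributed. Let $\pi$ be any scheduler, possibly one that leaves slots idle. The systems under MEF and $\pi$ can be coupled so that, for all $i$ and $t$,*
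$$|e^{\rm MEF}_t|_{[i]}\le|e^\pi_t|_{[i]},\qquad |z^{\rm MEF}_t|_{[i]}\le|z^\pi_t|_{[i]} .$$

*Proof.* Both the decision and the noise preserve the order of the sorted errors. See Appendix A. ∎

### 3.2 Optimal Estimator for Scalar Sources

**Proposition 2.** *Let source $l$ be scalar, with positive initial and noise variances and a separate monitor. Fix a policy, let $I_t=\mathbf 1\{u_t=l\}$, and let $Y$ collect the other sources. There is a causal randomized sampling rule $I^*$ for source $l$ with two properties.*

1. *The pair $(Y,I^*)$ has the same law as $(Y,I)$.*
2. *In every slot, the linear predictor under $I^*$ has mean-square error for source $l$ no larger than that of the given policy.*

*Proof.* We keep the law of the sampling times and spend the samples on the largest errors. See Appendix B. ∎

**Theorem 1.** *For two scalar sources with positive variances and separate monitors, separation holds for every $J_T$ and for $\bar J$. If the sources are identically distributed, MEF and the linear predictor are jointly optimal.*

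*Proof.* Apply Proposition 2 to source 1. Since $m=2$, the sequence $I^*$ determines the schedule. The cost at monitor 2 depends only on the law of $(X^2,u)$, so it does not change. Now apply the same step to source 2. The last claim follows from Proposition 1. ∎

### 3.3 The Sampling Problem for a Vector Source

#### 3.3.1 Equivalent mapping

Let $m=1$ and let $X_0$ have the law of the noise. The system then starts as if a packet had been delivered in slot $-1$.

For a sequence of vectors $b=(b_1,b_2,\dots)$, let $g_b$ be the estimator that outputs $L_t+b_k$ when the latest packet is $k\ge1$ slots old, and $L_t$ when a packet arrives. Thus $g_0=g_{\rm lin}$. Number the slots from the latest packet and define, for $\beta>0$,
$$e_k=\sum_{j=1}^kA^{k-j}W_j,\qquad r_k=\beta-|e_k-b_k|^2,\qquad p(\beta,b)=\sup_\tau\mathbb E\sum_{k=1}^{\tau-1}r_k .$$
The supremum is over bounded stopping times $\tau\ge1$.

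**Lemma 1.** *Suppose that $p(\beta,0)<\infty$, and set $\lambda=\beta+p(\beta,0)$.*

1. *Every sampler $\pi$ has $\bar J(\pi,g_{\rm lin})\ge\beta$.*
2. *If $p(\beta,b)>p(\beta,0)$, then some sampler $\pi$ has $\bar J(\pi,g_b)<\beta$.*

*Proof.* A cycle of $\tau$ slots that ends with a packet costs $\beta\tau+\lambda-\beta-\sum_{k<\tau}r_k$.

For part 1, force a packet in slot $T$. Given its past, each cycle has expected cost at least $\beta$ times its expected length. Hence $J_T+\lambda\ge\beta(T+1)$.

For part 2, choose a bounded $\tau$ with $\mathbb E\sum_{k<\tau}r_k>\lambda-\beta$ and use it in every cycle. The renewal-reward theorem gives the claim. ∎

#### 3.3.2 The DP problem

Let $S_k$ be the largest conditional expected reward obtainable after slot $k$, given that the sampler has been silent through slot $k$. Finite-horizon DP and monotone convergence give
$$S_k=\mathbb E_k(r_{k+1}+S_{k+1})^+,\qquad p(\beta,b)=S_0. \tag{1}$$

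We now specify the source. Let $0<\varepsilon\le1/2$, let $U_k,N_k$ be independent standard normal variables, and put $V_k=N_k/\varepsilon$. In $\mathbb R^5$, take
$$W_k=(U_k,\ \varepsilon^2V_k,\ 0,\ 0,\ 0),\qquad Ax=\Big(0,\ 0,\ \frac{x_2}{\varepsilon^2},\ \varepsilon^2x_1-x_2,\ \frac{x_4}{\varepsilon^3}\Big). \tag{2}$$
Then $A^3=0$.

Take $\beta=1$, $b_3=(0,0,0,0,c/\varepsilon)$, and $b_k=0$ for $k\ne3$. With $U_j=V_j=0$ for $j\le0$, we have
$$r_k=1-U_k^2-\varepsilon^2N_k^2-V_{k-1}^2-\varepsilon^4(U_{k-1}-V_{k-1})^2-\frac{(U_{k-2}-V_{k-2}-c\mathbf 1\{k=3\})^2}{\varepsilon^2}. \tag{3}$$
Write $p_\varepsilon(c)$ for $p(1,b)$.

#### 3.3.3 Suboptimality of the linear predictor

**Proposition 3.** *The values $p_\varepsilon(c)$ are finite. There exists $c\in(0,1)$ such that $p_\varepsilon(c)>p_\varepsilon(0)$ for all sufficiently small $\varepsilon$.*

*Proof.* In the limit, the sampler is silent in slot 1 when $(U_1,V_1)$ lies in the strip $|u|<1$ or in one of two bulges attached to it along $|v|<1$. Only pairs near the line $u-v=c$ can remain silent through slot 3.

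For $c=0$, this line just misses the bulges. A shift by $c$ gains a piece of a bulge of length of order $c^{3/2}$, and loses only $O(c^2)$ inside the strip. Appendix C gives the complete argument. ∎

**Theorem 2.** *There are a nilpotent $5\times5$ matrix $A$, a positive definite noise covariance, and a price $\lambda>0$ such that*
$$\inf_{\pi,g}\bar J(\pi,g)<\inf_\pi\bar J(\pi,g_{\rm lin}).$$

*Proof.* Lemma 1 and Proposition 3 give the inequality for the source (2). It remains to make the noise nonsingular.

Replace $W_t$ by $W_t+\eta\tilde W_t$, where the $\tilde W_t$ are independent standard Gaussian vectors. Do the same for $X_0=W_0$. Since $A^3=0$, for any sampling times the error of $g_b$ in slot $t$ changes by at most $\eta\sum_{j=0}^2|A^j\tilde W_{t-j}|$. By Minkowski's inequality, $\bar J^{1/2}$ changes by $O(\eta)$, uniformly over samplers.

A sampler for the new source is a randomized sampler for the old one. Conversely, a sampler that sees $W_t+\eta\tilde W_t$ can draw $W_t$ from its conditional law and imitate an old sampler. The strict inequality therefore persists for small $\eta>0$. ∎

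**Remark 1.** Suppose that $u_t$ is an even function of $e_t$ in every slot. The error is then symmetric given the monitor's information, so $g_{\rm lin}$ is the conditional mean. Theorem 2 shows that all such samplers are strictly suboptimal, whichever estimator they are paired with.

## 4 Limits of Separation for Scalar Sources

Theorem 1 assumes two sources and separate monitors. Neither assumption can be dropped.

**Theorem 3.** *There are three time-invariant scalar sources, with positive variances and separate monitors, for which separation fails for $J_3$.*

*Proof.* In our example, the choice between sources 2 and 3 depends on the state of source 1. A correct guess by monitor 1 is valuable only after the choice made when that state is large. The best guess is therefore away from zero. See Appendix D. ∎

**Theorem 4.** *For two standard normal variables and a common monitor, separation fails for $J_1$.*

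*Proof.* Call the variables $X$ and $X'$. If $X$ is sent, estimate $X'$ by $\varepsilon\,\mathrm{sgn}X$. If $X'$ is sent, estimate $X$ by $-\varepsilon\,\mathrm{sgn}X'$. The scheduler chooses the option with the smaller error.

In each quadrant, the absolute error is distributed as $\min(|R-\varepsilon|,R'+\varepsilon)$, where $R,R'$ are independent copies of $|N|$. The event $R<\varepsilon$ contributes $O(\varepsilon^3)$ to the cost. Let $Q(r)=\mathbb P(N>r)$. Since $\mathbb P(R>r)\le2Q(r)$ for every real $r$,
$$J_1\le8\int_0^\infty r\,Q(r+\varepsilon)Q(r-\varepsilon)\,dr+O(\varepsilon^3).$$
Taylor expansion, whose remainder has Gaussian decay in $r$, gives
$$J_1\le 8\int_0^\infty rQ(r)^2dr-8\varepsilon^2\int_0^\infty r\varphi(r)\big(\varphi(r)-rQ(r)\big)dr+O(\varepsilon^3).$$
The first term is $\mathbb E\min(X^2,X'^2)$, the optimal cost under $g_{\rm lin}$. The second integral is positive because $rQ(r)<\varphi(r)$. A small $\varepsilon>0$ gives the claim. ∎

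## 5 Many-Source Approximation

The gains proved above are small. We next show that the loss of the linear predictor can also be large.

**Theorem 5.** *Consider $m$ scalar random walks with standard normal initial states and increments.*

1. *With separate monitors, every policy has $\bar J\ge m^2/6-m/2$. MEF with the linear predictor has $\bar J=(1+o(1))m^2/6$ as $m\to\infty$.*
2. *With a common monitor, some policy has $\bar J\le(1+o(1))m^2/(2\ln m)$.*

*Proof.* The lower bound in part 1 uses Proposition 2, and the upper bound uses Proposition 1. In part 2, the identity of the served source acts as a codeword describing all sources. See Appendix E. ∎

**Remark 2.** The linear predictor needs only separate monitors. With a common monitor, it therefore loses a factor of at least $(1-o(1))(\ln m)/3$ under every scheduler.

## 6 Conclusion

We examined whether the estimator can be designed separately from a signal-aware sampler or scheduler. This is possible for two scalar sources with separate monitors, and asymptotically for many random walks with separate monitors. It is not possible in general for one vector source, for three scalar sources, or for a common monitor.

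We have not determined the smallest dimension in which Theorem 2 holds. We have also not decided whether separation is exact for a fixed number $m\ge3$ of identical sources with separate monitors.

## Appendix A: Proof of Proposition 1

Start both systems from the same state, and use induction on $t$.

*Decision.* Suppose that the sorted errors $e_t$ are ordered. MEF replaces the largest one by zero, while $\pi$ changes at most one entry. For $i<m$,
$$|z^{\rm MEF}_t|_{[i]}=|e^{\rm MEF}_t|_{[i+1]}\le|e^\pi_t|_{[i+1]}\le|z^\pi_t|_{[i]} .$$
Also $|z^{\rm MEF}_t|_{[m]}=0$.

*Noise.* Pair the sources of the two systems by the rank of $|z^l_t|$. If $|z|\le|z'|$ and $W$ is centered Gaussian, then $|Az+W|$ is stochastically smaller than $|Az'+W|$. Couple the two noises in each pair to realize this order, independently across pairs. Each system receives fresh noises with the correct law, and the sorted errors $e_{t+1}$ are ordered. ∎

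## Appendix B: Proof of Proposition 2

We drop the index $l$. For a probability measure $\nu$ on $\mathbb R$, let $C_\nu(s)$ be the supremum of $\nu(B)$ over sets $B$ of length at most $s$. Call $\nu^*$ *centered* if it is the point mass at zero or has an even density that is nonincreasing on $[0,\infty)$.

We use the following consequence of the Riesz rearrangement inequality [7, 8].

> If $\nu^*$ is centered and $C_\nu\le C_{\nu^*}$, then both properties persist when the two measures are convolved with the same nondegenerate zero-mean Gaussian law.

**Step 1: Construction.** In the given system, let the *record* $R_t$ consist of $(Y_s,I_s,I_sX_s)_{s\le t}$. Let $q=\mathbb P(I_t=1\mid R_{t-1},Y_t)$.

The new rule keeps a record of its own and evaluates the same function $q$ on it. It samples when $|e_t|$ lies in the top $q$-fraction of its conditional law given that record and $Y_t$. This law has a density because the variances are positive.

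When it samples, the true state is sent. In its record, however, the rule writes a fictitious value. That value is drawn from the given system's conditional law of $X_t$ given $(R_{t-1},Y_t,I_t=1)$.

In both systems, the fresh noise in $Y_t$ is independent of $X_t$ and the past. The two records thus have the same transition laws. This proves part 1.

**Step 2: Comparison.** Fix a value of the record $R_t$. Let $\nu$ be the conditional law of $X_t$ in the given system, and $\nu^*$ that of $z_t$ in the new system. We claim that $\nu^*$ is centered and $C_\nu\le C_{\nu^*}$.

Before the first decision, both laws are the same Gaussian. Multiplication by $A$ and addition of noise preserve the claim, by the quoted result. After a sample, both laws are point masses.

Conditioning on silence replaces $C_\nu$ by a function that is at most $\min(1,C_\nu/(1-q))$. In the new system it retains a central interval. It therefore replaces $C_{\nu^*}$ by exactly $\min(1,C_{\nu^*}/(1-q))$. This proves the claim.

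The given estimate is a function of the record. For every $r\ge0$, it follows that
$$\mathbb P(|X_t-\hat X_t|\le r\mid R_t)\le C_\nu(2r)\le\nu^*([-r,r]).$$
Integrating the complementary probabilities against $2r\,dr$ and averaging over the record proves part 2. ∎

## Appendix C: Proof of Proposition 3

Define $\psi(x)=\mathbb E(x-N^2)^+$. This function is nondecreasing and 1-Lipschitz, and it is positive exactly when $x>0$. Moreover,
$$\psi(x)\ge\tfrac43\varphi(1)x^{3/2}\ge0.32\,x^{3/2}\qquad(0\le x\le1). \tag{4}$$

**Step 1: Uniform bounds.** By (3), $r_k\le1$, and $r_k\le1-4N_{k-1}^2$ for $k\ge2$. Hence, for all $k$, $c$, and $\varepsilon\le1/2$,
$$0\le S_k\le C:=1+\mathbb E\sup_{n\ge0}\sum_{i=1}^n(1-4N_i^2).$$
The constant $C$ is finite because the increments have negative mean and finite variance.

Put $y=(U_1-V_1-c)/\varepsilon$. Equations (1) and (3) give
$$S_3=0\ \text{ if }V_3^2>1+C,\qquad S_2=0\ \text{ if }V_2^2+y^2>1+C. \tag{5}$$
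Each $V_k$ has density at most $\varepsilon\varphi(0)$. Thus $\mathbb E_2S_3=O(\varepsilon)$, and
$$S_2=\mathbb E_2\,r_3^++O(\varepsilon)$$
uniformly. For fixed $U_2$, $V_2=z$, and $y$, we conclude that
$$S_2\to\psi(1-y^2-z^2)\qquad(\varepsilon\to0). \tag{6}$$

**Step 2: Expansion in $\varepsilon$.** By (1), $p_\varepsilon(c)=\mathbb E(B+D)^+$, where
$$B=r_1+\mathbb E_1r_2^+,\qquad D=\mathbb E_1\big[(r_2+S_2)^+-r_2^+\big].$$
The variable $B$ does not depend on $c$. By (5), $0\le D\le O(\varepsilon)$ uniformly. Write
$$\Delta_\varepsilon(c):=p_\varepsilon(c)-\mathbb EB^+=\mathbb E[\theta D].$$
Here $0\le\theta\le1$, with $\theta=1$ if $B\ge0$ and $\theta=0$ if $B<-D$.

Substitute $U_1=u$, $V_1=v_\varepsilon:=u-c-\varepsilon y$, and $V_2=z$. This gives
$$\frac{\Delta_\varepsilon(c)}{\varepsilon^3}=\iiint\varphi(u)\varphi(\varepsilon v_\varepsilon)\varphi(\varepsilon z)\,\theta\;\mathbb E_{U_2}\big[(r_2+S_2)^+-r_2^+\big]\,dz\,dy\,du ,$$
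where $\mathbb E_{U_2}$ averages over $U_2$. By (5), the integrand is at most $C\varphi(0)^2\varphi(u)\mathbf 1\{y^2+z^2\le1+C\}$, which is integrable.

Fix $(u,y,z)$ and put $v=u-c$. As $\varepsilon\to0$,
$$B\to1-u^2+\psi(1-v^2).$$
So $\theta\to1$ where this limit is positive, and $\theta\to0$ where it is negative. By (6), the expectation over $U_2$ tends to
$$\psi\big(1-v^2+\psi(1-y^2-z^2)\big)-\psi(1-v^2).$$
Let $G(v)$ be the integral of this expression over $(y,z)$. Only the unit disc contributes. The function $G$ is even, nonnegative, and locally Lipschitz, and $G(1)>0$.

Define
$$H(c)=\int_{-1}^1\varphi(u)G(u-c)\,du .$$
For $c=0$, the limit of $B$ is positive when $|u|<1$ and negative when $|u|>1$. Dominated convergence gives
$$\lim_{\varepsilon\to0}\varepsilon^{-3}\Delta_\varepsilon(0)=\varphi(0)^2H(0). \tag{7}$$

Now let $0<c<1$ and $\eta=c^{3/2}/30$. For $1\le u<1+\eta$, we have $0<u-c\le1-c/2$, so $1-(u-c)^2\ge c/2$. By (4),
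$$\psi\big(1-(u-c)^2\big)\ge0.11\,c^{3/2}>3\eta\ge u^2-1 .$$
The limit of $B$ is therefore positive for all $u\in(-1,1+\eta)$. Fatou's lemma gives
$$\liminf_{\varepsilon\to0}\varepsilon^{-3}\Delta_\varepsilon(c)\ge\varphi(0)^2\Big(H(c)+\int_1^{1+\eta}\varphi(u)G(u-c)\,du\Big). \tag{8}$$

**Step 3: Choice of $c$.** Substituting $v=u-c$ and differentiating gives
$$H'(c)=\varphi(1)\big(G(-1-c)-G(1-c)\big)+\int_{-1-c}^{1-c}\varphi'(v+c)G(v)\,dv .$$
Hence $H'$ is Lipschitz near zero. Since $H$ is even, $H(c)=H(0)+O(c^2)$.

The last integral in (8) is $(1+o(1))\varphi(1)G(1)c^{3/2}/30$ as $c\downarrow0$. For a small fixed $c>0$, the right side of (8) thus exceeds that of (7). Consequently, $p_\varepsilon(c)>p_\varepsilon(0)$ for all small $\varepsilon$. ∎

## Appendix D: Proof of Theorem 3

Let $x,\xi,\xi',Z_t,N_t$ be independent standard normal variables. Use the following sources.

| Source | $A_l$ | $X^l_0$ | $W^l_t$ |
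|---|---|---|---|
| 1 | $1/\varepsilon$ | $\varepsilon x$ | $\delta Z_t$ |
| 2 | $K^3$ | $K^{-4}\xi$ | $0$ |
| 3 | $K^2$ | $K^{-1}\xi'$ | $K^{-2}N_t$ |

All monitors use the linear predictor, with one exception. If monitor 1 has received nothing through slot 2, it outputs $c/\varepsilon$ in that slot. We show that $c=2$ is better than $c=0$ when each is paired with its optimal scheduler.

**Step 1: The limit $K\to\infty$.** Consider a schedule word $(u_0,u_1,u_2)$. Its cost tends to infinity almost surely unless source 2 is served at some time and source 3 is served in slot 0 or 1.

For the remaining words, the cost converges in $L^1$. The limiting cost of source 2 is zero. That of source 3 is $N_1^2$ if it is served only in slot 0, and zero otherwise.

The optimal cost is a finite composition of minima and conditional expectations. It converges to the optimal cost $j(c)$ of the limiting problem. Conditional Fatou gives the lower bound. Using a scheduler that is optimal for the limit gives the upper bound.

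**Step 2: The limiting DP.** Put
$$y=x+\delta Z_1,\qquad q=\Big(\frac{y-c}{\varepsilon}+\delta Z_2\Big)^2 .$$
If $u_0=1$, the word must be $(1,3,2)$, whose conditional cost is at least $\delta^2/\varepsilon^2$. By the Gaussian tail of $x$, deleting this option changes $j(c)$ by $o(\varepsilon)$.

The other options all pay $\varepsilon^2x^2$ in slot 0. The undominated words and their further costs are:

| Word | $(2,3,1)$ | $(3,1,2)$ | $(3,2,1)$ | $(3,2,3)$ |
|---|---|---|---|---|
| Cost | $y^2$ | $\delta^2Z_2^2+N_1^2$ | $y^2+N_1^2$ | $y^2+q$ |

Let $R=\mathbb E_1(N_1^2-q)^+$. Backward induction gives
$$j(c)=\mathbb E\min\big(\alpha(x),\ \gamma(x)-D_c(x)\big)+o(\varepsilon),$$
where
$$\alpha=x^2+\delta^2,\qquad \gamma=1+\mathbb E_0\min(\delta^2,y^2),\qquad D_c=\mathbb E_0\big(R-(y^2-\delta^2)^+\big)^+ .$$

**Step 3: Comparison.** Substitute $y=c+\varepsilon s$. Then $D_c(x)/\varepsilon$ is uniformly bounded and tends to $\varphi_\delta(c-x)\Gamma_\delta(c)$, where
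$$\Gamma_\delta(c)=\int\mathbb E\big(R_s-(c^2-\delta^2)^+\big)^+ds,\qquad R_s=\mathbb E\big[(N_1^2-(s+\delta Z_2)^2)^+\,\big|\,N_1\big].$$
We have $\Gamma_\delta(0)=\frac43\mathbb E|N|^3$. For $\delta\le1$, we also have
$$\Gamma_\delta(2)\ge\Gamma_*:=\int\mathbb E(N^2-s^2-5)^+ds>0 .$$

Note that $1\le\gamma\le1+\delta^2$. If $x^2>1$, the term $D_c$ lowers the minimum by exactly $D_c$. If $x^2<1-\delta^2$, it has no effect once $\varepsilon$ is small. Therefore
$$\liminf_{\varepsilon\to0}\frac{j(0)-j(2)}{\varepsilon}\ge\Gamma_*\int_{x^2>1}\varphi(x)\varphi_\delta(2-x)\,dx-\Gamma_\delta(0)\int_{x^2\ge1-\delta^2}\varphi(x)\varphi_\delta(x)\,dx .$$
The right side tends to $\Gamma_*\varphi(2)>0$ as $\delta\to0$.

Choose $\delta$ small, then $\varepsilon$ small, then $K$ large. Finally, give source 2 a small positive noise variance. The horizon is finite, so the perturbation argument in the proof of Theorem 2 preserves the strict inequality. ∎

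## Appendix E: Proof of Theorem 5

**Step 1: Lower bound for separate monitors.** Apply Proposition 2 to each source separately. This replaces its estimator by the linear predictor and preserves its expected number of samples.

We use a quartic test function, as in [5, 6]. Let $h(z)=-(z^2-m)^2/6$. Then $h\le0$, $h(0)=-m^2/6$, and
$$\mathbb Eh(z+N)=h(z)-z^2+\frac m3-\frac12 .$$
For each source it follows that
$$\mathbb Ez_t^2\ge\frac m3-\frac12-\frac{m^2}{6}\mathbb P(I^*_t=1)+\mathbb Eh(e_t)-\mathbb Eh(e_{t+1}).$$
Sum over $t<T$ and over the sources. The expected total number of samples is $T$, and $h\le0$. Hence $\bar J\ge m^2/3-m/2-m^2/6$.

**Step 2: Upper bound for MEF.** Let $M_t=\max_l|e^l_t|$ under MEF. Comparison with round robin in Proposition 1 gives $\mathbb EM_t^8\le105\,m^5$ for all $t$. Also,
$$\mathbb E\sum_l(e^l_{t+1})^4=\mathbb E\Big[\sum_l(e^l_t)^4-M_t^4+6\sum_l(z^l_t)^2+3m\Big].$$
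Telescoping shows that $6\bar J\le\limsup_t\mathbb EM_t^4$.

To bound $M_t$, we build a comparison scheduler. Fix $\eta\in(0,1)$, and put $\kappa=(1+\eta)m$ and $k=\lceil\sqrt m\rceil$. Divide time into frames of $k$ slots.

Each source keeps a reference value, initially $X^l_0$. At the start of a frame, it files a request if its state is at least $\sqrt\kappa$ from the reference. It then resets the reference to its state. The scheduler serves up to $k$ of these requests during that frame and otherwise idles.

The requests of different sources form independent aperiodic renewal processes. By Wald's identity, their mean spacing is at least $\kappa/k$ frames. By the renewal theorem, the number of requests in a sufficiently late frame is binomial with mean at most $k/(1+\eta/2)$.

For large $t$, consider the following events in the last $m^2$ slots.

1. No frame has more than $k$ requests.
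2. Every source files at least two requests.
3. No source moves by more than $m^{1/3}$ between two times at most $k$ apart.

Each fails with probability $O(e^{-am^{1/6}})$ for some $a=a(\eta)>0$. For event 1, use Chernoff's bound. For event 3, use the Gaussian tail. For event 2, note that each block of $k$ frames independently has displacement above $2\sqrt\kappa$ with probability bounded away from zero, and such a displacement forces a request.

Suppose that all three events occur. For a given source, let $s$ be its last request time with $s\le t-k$. This request was served within $k$ slots. At the last frame start no later than $t-k$, the state was within $\sqrt\kappa$ of its value at $s$. Any later service took place in the last $k$ slots. In either case,
$$|e^l_t|\le\sqrt\kappa+3m^{1/3}.$$

Proposition 1 and the Cauchy–Schwarz inequality now give
$$\limsup_{t\to\infty}\mathbb EM_t^4\le\big(\sqrt\kappa+3m^{1/3}\big)^4+o(1).$$
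Let $m\to\infty$ and then $\eta\to0$. This proves part 1.

**Step 3: A policy for the common monitor.** We use greedy correlation coding, an idea from lossy compression [18]. Write $X_t\in\mathbb R^m$ for the vector of states, and set $\hat X_{-1}=0$.

In slot $t$, fix vectors $v_1,\dots,v_m\in\mathbb R^m$. Put $e=X_t-\hat X_{t-1}$ and $\rho_t=|e|$. The scheduler serves the source $l$ that maximizes $\langle e,v_l\rangle$. The monitor sets $\hat X_t=\hat X_{t-1}+v_l$.

First take the $v_l$ to be independent standard Gaussian vectors. Let $\mu$ and $\nu$ be the first and second moments of the maximum of $m$ independent standard normal variables. Then $\mu\sim\sqrt{2\ln m}$ and $\nu=O(\ln m)$.

The component of the selected vector $v$ along $e$ has the law of this maximum. Its orthogonal components are standard Gaussian. For
$$\Delta=\rho_{t+1}^2-\rho_t^2=2\langle e,W_{t+1}-v\rangle+|W_{t+1}-v|^2,$$
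we obtain
$$\mathbb E[\Delta\mid e]=-2\mu\rho_t+2m-1+\nu,\qquad \mathbb E[\Delta^2\mid e]\le8(1+\nu)\rho_t^2+O(m^2).$$
Consequently,
$$\mathbb E\rho_{t+1}^4\le\mathbb E\rho_t^4-4\mu\,\mathbb E\rho_t^3+\big(4m+O(\ln m)\big)\mathbb E\rho_t^2+O(m^2). \tag{9}$$
Some deterministic choice of $v_1,\dots,v_m$ also satisfies (9). Fix such choices successively for $t=0,1,\dots$.

Let $s_T=T^{-1}\sum_{t<T}\mathbb E\rho_t^2$. Sum (9), use $\mathbb E\rho_0^4=O(m^2)$, and apply Jensen's inequality. Uniformly in $T$,
$$4\mu\,s_T^{3/2}\le\big(4m+O(\ln m)\big)s_T+O(m^2).$$
Thus either $s_T\le m^{3/2}$ or $\sqrt{s_T}\le(1+o(1))m/\mu$. The cost in slot $t$ is $\mathbb E\rho_{t+1}^2-m$. Hence $\bar J\le(1+o(1))m^2/(2\ln m)$. ∎
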